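\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Radiative Fermion Masses and Quark Mixing from a Loop-counting Flavor Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a flavor symmetry can fix the loop order of every fermion mass. If a $U(1)$ is broken softly to $Z_2$ by mass terms of inert scalars of unit charge, a Yukawa coupling that violates the charge by $2n$ is finite and needs at least $|n|$ loops. For every assignment of even fermion charges, a renormalizable model attains this bound. As an application we construct an inert doublet model in which only the top quark is massive at tree level. The $b$, $c$ and $\tau$ masses arise at one loop, the $s$ and $\mu$ masses at two loops, and the $u$, $d$ and $e$ masses at three loops. The elements $V_{cb}$ and $V_{ub}$ are suppressed by one loop factor. We derive all the leading contributions, including the three-loop ones, and reproduce the charged fermion masses and quark mixing with Yukawa vectors of length between $0.9$ and $2.4$. Neutrino masses arise at one loop, and the exact $Z_2$ stabilizes a dark matter candidate.
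\end{abstract}

\maketitle

\section{Introduction}

The Yukawa couplings of the Standard Model (SM) span more than five orders of magnitude. The Froggatt--Nielsen mechanism \cite{FN} describes them as powers of a small vacuum expectation value (VEV), whose size is an input. Radiative models use the loop factor instead \cite{BKM}.

Arbel\'aez, C\'arcamo Hern\'andez, Kovalenko and Schmidt \cite{ACKS} combined the two ideas in an inert doublet model with the symmetry $S_3\otimes Z_2\otimes Z_{12}$. The light families and the quark mixing arise there at one loop. Much of the hierarchy, however, comes from operators of dimension up to ten, with a VEV set to $0.225$ times the cutoff. Moreover, the light fermion mass terms are odd under their $Z_2$, so that symmetry cannot remain exact once these masses are generated.

Later work obtained more of the hierarchy from loops. In Ref.~\cite{CKS} and its renormalizable successors \cite{CKPS,ACCKS}, the $b,c,\tau,\mu$ masses arise at one loop and the $s,u,d,e$ masses at two loops. The ratios $y_b/y_\mu\simeq28$ and $y_s/y_e\simeq110$ are then not explained by the loop order. Ma's recent dark flavon models \cite{Ma25,Ma26} need no flavon VEV, but generate both light families at one loop and separate them by the size of soft terms. Longer loop sequences occur in the domino models \cite{DF,GR}, where colored scalars transmit the top Yukawa coupling to the other fermions, with logarithms of the scale at which that coupling is generated. Stockdale and Volkas \cite{SV} have classified the minimal models of one-loop $b,c,\tau$ masses, as a step toward a complete sequential model.

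Here we obtain three results.
\begin{itemize}
\item[(i)] A selection rule, valid to all orders, bounds the loop order of each Yukawa entry from below by its flavor charge.
\item[(ii)] The bound is sharp for every charge assignment. Any Froggatt--Nielsen exponent matrix of the form $|p_i-p'_j|$, with integer $p_i,p'_j$, is therefore the matrix of loop orders of a renormalizable model with one VEV and an exact dark parity.
\item[(iii)] An explicit model realizes the four loop orders of Table~\ref{tab}, with complete formulas for the leading coefficients. The observed couplings within one order differ by at most a factor $5.6$, compared with $110$ in Refs.~\cite{CKS,CKPS,ACCKS}.
\end{itemize}
The explicit model has five new scalar multiplets and two right-handed neutrinos, as in Ref.~\cite{ACKS}. It has seven vector-like multiplets, against six in the nonrenormalizable model of Ref.~\cite{ACKS} and eleven in the model of Ref.~\cite{ACCKS} with colorless scalars. It explains orders of magnitude. Unlike the restricted fits of Ref.~\cite{ACKS}, it does not have fewer parameters than observables.

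Several ingredients are known. Dark loops for neutrino and charged fermion masses come from Refs.~\cite{Scoto,Ma13}. Wong and Hou \cite{WH} generated lepton masses order by order from a $Z_8$ softly broken to $Z_2$. Cutting propagators to obtain selection rules that depend on the loop order is a method used for fusion algebras \cite{KTZ}, and such algebras have been applied to flavor in Ref.~\cite{DKM}. To our knowledge, results (i)--(iii) are new.

Section~\ref{model} states the selection rule and defines the model. Sections~\ref{quarks} and \ref{leptons} treat quarks and leptons, Sect.~\ref{dm} discusses the dark parity, and Sect.~\ref{concl} concludes. Appendix~\ref{A} proves (i) and (ii), and Appendix~\ref{B} derives the loop functions.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
\hline\hline
Observable & Loop order $n$ & Value at $M_Z$ & Value$/(0.017)^n$\\ \hline
$y_t$ & 0 & $0.967$ & 0.97\\
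$y_b,\ y_\tau,\ y_c$ & 1 & $(16.3,\ 9.94,\ 3.56)\times10^{-3}$ & $0.96,\ 0.58,\ 0.21$\\
$y_\mu,\ y_s$ & 2 & $(5.85,\ 3.06)\times10^{-4}$ & $2.0,\ 1.1$\\
$y_d,\ y_u,\ y_e$ & 3 & $(15.4,\ 7.04,\ 2.78)\times10^{-6}$ & $3.1,\ 1.4,\ 0.57$\\ \hline
$|V_{us}|$ & 0 & $0.225$ & $0.23$\\
$|V_{cb}|,\ |V_{ub}|$ & 1 & $0.0419,\ 0.00370$ & $2.5,\ 0.22$\\
\hline\hline
\end{tabular}
\caption{Loop orders in the model and measured values \cite{AHS}. The last column shows that one suppression factor per loop describes all twelve quantities within a factor of five.}
\label{tab}
\end{table}

\section{The Model}
\label{model}

Consider a renormalizable extension of the SM by massive scalars and fermions, with a global symmetry $U(1)_X$ and the following properties.
\begin{itemize}
\item[(a)] The Higgs doublet $H$ has $X=0$ and is the only field with a VEV. The SM fermions have even charges and all new fields have odd charges.
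\item[(b)] The symmetry is broken only by scalar bilinears with $X=\pm2$. All such gauge invariant terms are allowed, as are all $X$-invariant terms.
\item[(c)] The field content is such that these bilinears contain only scalars with $X=\pm1$.
\end{itemize}
The parity $Z_2=(-1)^X$ is exact. Each insertion of a breaking term lowers the degree of divergence of a graph by two. Hence the only breaking counterterms are the bilinears in (b), and Yukawa couplings that violate $X$ are finite \cite{Sym}.

Let $\hbar$ count loops, and let $Y_{ij}$ be the coupling of $\bar f_{iL}f_{jR}$ to the Higgs doublet after the new fields are integrated out. We neglect the electroweak scale relative to their masses. Appendix~\ref{A} proves that
\begin{equation}
Y_{ij}=O\big(\hbar^{|n_{ij}|}\big),\qquad n_{ij}=\tfrac12\left[X(f_{iL})-X(f_{jR})\right].
\label{rule}
\end{equation}
The soft terms need not be small. The appendix also constructs, for any even charges, a model obeying (a)--(c) in which the coefficients of $\hbar^{|n_{ij}|}$ take any prescribed values.

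We now give an economical model for the observed spectrum. Its new scalars are complex and transform under $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_X$ as
\begin{equation}
\phi_\pm\sim(1,2,\tfrac12,\pm1),\qquad \eta\sim(1,1,0,1),\qquad \xi\sim(1,3,0,3),\qquad \chi\sim(1,1,0,5).
\end{equation}
The field $\xi$ is a triplet so that $\eta^*\xi$ and $\xi^*\chi$, which have $X=2$, are not gauge invariant. This ensures (c). The $X$ charges of the SM fermions are
\begin{equation}
q_L:(0,0,-2),\quad u_R:(6,2,-2),\quad d_R:(6,-4,-4),\quad l_L:(0,0,0),\quad e_R:(6,-4,2).
\end{equation}
We add two right-handed singlets $N_\pm$ with $X=\pm1$, and the vector-like fermions
\begin{align}
T&\sim(3,1,\tfrac23,1),& Q_{1,2}&\sim(3,2,\tfrac16,-3),& Q'&\sim(3,2,\tfrac16,5),\nonumber\\
E&\sim(1,1,-1,1),& L&\sim(1,2,-\tfrac12,-3),& L'&\sim(1,2,-\tfrac12,5).
\end{align}
Their masses are $X$-invariant and can be taken diagonal and positive.

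With $i,k=1,2$, $j=2,3$, $\alpha=1,2,3$ and $\xi=\xi^a\tau^a$, where $\tau^a$ are the Pauli matrices, the most general Yukawa terms are
\begin{align}
-\mathcal L_Y^q={}&y_t\,\bar q_3\tilde Hu_3+a_i\,\bar q_i\tilde\phi_+T_R+\bar T_L\left(x_c\,\eta^*u_2+x'_u\,\chi^*u_1\right)\nonumber\\
&+\left(b_k\,\bar q_3\eta+c_{ik}\,\bar q_i\xi\right)Q_{kR}+\bar Q_{kL}\big(x_{kj}\,\phi_+d_j+w_k\,\tilde\phi_+u_3\big)\nonumber\\
&+g_i\,\bar q_i\chi^*Q'_R+\bar Q'_L\big(x_d\,\phi_-d_1+x_u\,\tilde\phi_+u_1\big)+\text{h.c.},\label{Lq}\\
-\mathcal L_Y^l={}&a^l_\alpha\,\bar l_\alpha\phi_-E_R+\bar E_L\left(x_\tau\,\eta^*e_3+x'_\mu\,\chi e_2+x'_e\,\chi^*e_1\right)\nonumber\\
&+c^l_\alpha\,\bar l_\alpha\xi L_R+x_\mu\,\bar L_L\phi_+e_2+g^l_\alpha\,\bar l_\alpha\chi^*L'_R+x_e\,\bar L'_L\phi_-e_1\nonumber\\
&+h_\alpha\,\bar l_\alpha\tilde\phi_+N_++h'_\alpha\,\bar l_\alpha\tilde\phi_-N_-+M_N\overline{N_+^c}N_-+\text{h.c.}\label{Ll}
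\end{align}
The scalar potential is
\begin{align}
V={}&V_{\rm SM}(H)+m_+^2|\phi_+|^2+m_-^2|\phi_-|^2+m_\eta^2|\eta|^2+m_\xi^2\,\xi^{a*}\xi^a+m_\chi^2|\chi|^2+V_4\nonumber\\
&-\Big[B_\phi\,\phi_-^\dagger\phi_++\tfrac12B_\eta\,\eta^2+\big(\mu_+\eta\,\phi_+^\dagger+\mu_-\eta^*\phi_-^\dagger\big)H\nonumber\\
&\qquad+\left(\lambda_1\,\eta\,\xi^{a*}+\lambda_2\,\xi^a\chi^*\right)\phi_-^\dagger\tau^a\phi_++\text{h.c.}\Big],
\label{V}
\end{align}
where $V_4$ contains the remaining invariant quartic terms. Only $B_\phi$ and $B_\eta$ break $U(1)_X$.

At leading order, all radiative charged fermion masses are given by the one-, two- and three-loop functions $I_1^\pm,I_2^\pm,I_3^\pm$ of Appendix~\ref{B}. These are independent of $V_4$ and of the overall mass scale $M$. As a benchmark we give all new fermions the mass $M$ and set
\begin{equation}
m_\pm^2=m_\eta^2=\tfrac{17}2M^2,\quad B_\phi=B_\eta=\tfrac{15}2M^2,\quad m_\xi=m_\chi=M,\quad \mu_\pm=2M,\quad\lambda_1=3,\quad\lambda_2>0.
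\label{bench}
\end{equation}
The inert scalars then have masses $M$ and $4M$, and $I_n^+=I_n^-\equiv I_n$, with
\begin{equation}
I_1=2.82\times10^{-3},\qquad I_2=1.85\times10^{-4},\qquad 1.14\times10^{-6}<I_3/\lambda_2<1.05\times10^{-5}.
\label{Ivals}
\end{equation}
We fix $\lambda_2$ by requiring $I_3=3.4\times10^{-6}$. The bounds show that this value lies in the range $0.32<\lambda_2<3$.

\section{Quark masses and mixings}
\label{quarks}

In a graph that saturates Eq.~(\ref{rule}), the charge $X$ changes monotonically along the fermion line (Appendix~\ref{A}). From Eq.~(\ref{Lq}), the monotonic paths from a SM doublet to a SM singlet through a heavy quark are
\begin{equation}
q_3\to Q_k\to d_j,\qquad q_i\to Q_k\to d_j,\qquad q_i\to T\to u_{1,2},\qquad q_i\to Q'\to u_1,d_1,
\end{equation}
and $q_3\to u_3\to Q_k\to d_j$. The last path uses the external Higgs at its first vertex. Closing it would require $\langle\phi_+\phi_+\rangle$, which vanishes by hypercharge conservation. No monotonic path joins $q_i$ to $u_3$, or $q_3$ to $u_1,u_2,d_1$, so these entries need at least one more loop than Eq.~(\ref{rule}) requires. Therefore
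\begin{equation}
Y_U=\begin{pmatrix}\mathbf v_u&\mathbf v_c&O(\hbar^2)\\O(\hbar^5)&O(\hbar^3)&y_t\end{pmatrix},\qquad
Y_D=\begin{pmatrix}\mathbf v_d&\mathbf v_2&\mathbf v_3\\O(\hbar^5)&\beta_2&\beta_3\end{pmatrix}.
\end{equation}
Bold symbols are two-component columns. Up to corrections of relative order $\hbar$,
\begin{align}
\mathbf v_c&=\mathbf a\,x_c\,I_1^+(M_T)^*,&\beta_j&=\sum_kb_kx_{kj}\,I_1^+(M_{Q_k}),\nonumber\\
(\mathbf v_j)_i&=\sum_kc_{ik}x_{kj}\,I_2^+(M_{Q_k}),&\mathbf v_d&=\mathbf g\,x_d\,I_3^-(M_{Q'}),\nonumber\\
\mathbf v_u&=\mathbf g\,x_u\,I_3^+(M_{Q'})^*+\mathbf a\,x'_u\,I_3^+(M_T)^*.
\label{entries}
\end{align}
Rotate $d_2,d_3$ so that $(\beta_2,\beta_3)=(0,\beta)$, and call the rotated two-loop columns $\mathbf v_s,\mathbf v_b$.

The columns of each matrix now have orders $\hbar^{p_1},\hbar^{p_2},\hbar^{p_3}$ with $p_1>p_2>p_3$. Orthonormalize them, starting from the third. This gives $Y=UR$, with $U$ unitary, $R$ lower triangular and $R_{mn}=O(\hbar^{p_n})$. The rotations that diagonalize $RR^\dagger$ are $O(\hbar^{2(p_n-p_m)})$ for $m>n$. Up to relative $O(\hbar^2)$, the singular values are thus $|R_{nn}|$ and the left-handed rotation is $U$. Writing $\mathbf v\wedge\mathbf w=v_1w_2-v_2w_1$, we find at leading order
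\begin{gather}
y_b=|\beta|,\qquad y_c=|\mathbf v_c|,\qquad y_s=|\mathbf v_s|,\qquad
y_u=\frac{|\mathbf v_c\wedge\mathbf v_u|}{y_c},\qquad y_d=\frac{|\mathbf v_s\wedge\mathbf v_d|}{y_s},\nonumber\\
|V_{us}|=\frac{|\mathbf v_c\wedge\mathbf v_s|}{y_cy_s},\qquad
|V_{cb}|=\frac{|\mathbf v_c^\dagger\mathbf v_b|}{y_cy_b},\qquad
|V_{ub}|=\frac{|\mathbf v_c\wedge\mathbf v_b|}{y_cy_b}.
\label{obs}
\end{gather}
The couplings $x'_u$ and $w_k$ drop out.

These relations can be inverted. For $\mathbf v_c=(0,y_c)$ and $\beta=y_b$, the standard parametrization of the mixing matrix is obtained at this order from
\begin{equation}
\mathbf v_s=y_s\,(s_{12},\,c_{12}),\qquad \mathbf v_b=y_b\,(s_{13}e^{-i\delta},\,s_{23}).
\end{equation}
Then $x_u$ and $x_d$ fix $y_u$ and $y_d$. At the benchmark, the quark data of Table~\ref{tab} and $\delta=1.139$ \cite{AHS} are reproduced, up to rounding, by $y_t=0.967$ and
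\begin{gather}
\mathbf a=(0,1.12),\quad x_c=1.12,\quad \mathbf b=(0,2.40),\quad \mathbf g=(2,0),\quad x_u=1.04,\quad x_d=2.32,\nonumber\\
(x_{kj})=\begin{pmatrix}1.29&0\\0&2.40\end{pmatrix},\qquad
(c_{ik})=\begin{pmatrix}0.290&0.136\,e^{-1.139i}\\1.25&1.54\end{pmatrix}.
\label{fit}
\end{gather}
The zeros are chosen for simplicity and play no role in the loop counting. Every quantity in Eq.~(\ref{obs}) is nonzero at this point. By analyticity they are all nonzero for generic parameters, so the quark loop orders in Table~\ref{tab} are exact.

The quantities $|V_{us}|$, $|V_{ub}/V_{cb}|$ and $\delta$ are of order $\hbar^0$. The CP phase is thus unsuppressed, while the moderate smallness of the first two is fitted by the directions of the columns of $c_{ik}$. As in Ref.~\cite{ACKS}, we have used data at $M_Z$. The same inversion applies to running values at the scale $M$, where the quark Yukawa couplings are smaller.

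\section{Lepton masses and mixings}
\label{leptons}

The monotonic paths in Eq.~(\ref{Ll}) are $l\to E\to e_{1,3}$, $l\to L\to e_2$ and $l\to L'\to e_1$. The three-component columns of $Y_E=(\mathbf v_e,\mathbf v_\mu,\mathbf v_\tau)$ are therefore
\begin{equation}
\mathbf v_\tau=\mathbf a^lx_\tau I_1^-(M_E),\qquad \mathbf v_\mu=\mathbf c^lx_\mu I_2^+(M_L),\qquad
\mathbf v_e=\mathbf g^lx_eI_3^-(M_{L'})+\mathbf a^lx'_eI_3^-(M_E).
\end{equation}
The same orthonormalization gives
\begin{equation}
y_\tau=|\mathbf v_\tau|,\qquad y_\mu=\frac{|\mathbf v_\tau\times\mathbf v_\mu|}{y_\tau},\qquad y_e=\frac{|\det Y_E|}{y_\mu y_\tau}.
\end{equation}
At the benchmark, take $\mathbf g^l,\mathbf c^l,\mathbf a^l$ along the three coordinate axes. The observed masses follow from
\begin{equation}
|\mathbf a^l|=x_\tau=1.88,\qquad|\mathbf c^l|=x_\mu=1.78,\qquad|\mathbf g^l|=x_e=0.904 .
\end{equation}
As for the quarks, this shows that the generic loop orders are exactly one, two and three.

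The exact $Z_2$ forbids tree-level neutrino masses. They arise from the one-loop scotogenic graph \cite{Scoto}. Define $P$ by $\langle\phi_+\phi_-^T\rangle=P(k)HH^T$ at second order in a constant Higgs field. In the notation of Appendix~\ref{B}, with $v=246$~GeV,
\begin{equation}
M_\nu=m_0\left(\mathbf h\,\mathbf h'^T+\mathbf h'\,\mathbf h^T\right),\qquad m_0=-\frac{v^2}2\int_k\frac{M_N\,P^*}{k^2+M_N^2}.
\end{equation}
This matrix has rank two, so one neutrino is massless at this order. The lepton doublets have equal charges, and no leptonic mixing angle is loop suppressed. Let $m_a,m_b$ be the nonzero masses and $\mathbf U_a,\mathbf U_b$ the corresponding columns of the leptonic mixing matrix. Either mass ordering, with arbitrary angles and phases, follows from
\begin{equation}
\mathbf h,\ \mathbf h'=\left(\sqrt{m_a}\,\mathbf U_a\pm i\sqrt{m_b}\,\mathbf U_b\right)/\sqrt{2m_0}.
\end{equation}
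For the benchmark, with the quartic terms of Sect.~\ref{dm}, we have $|m_0|=0.064\ {\rm eV}\times(10^{12}\,{\rm GeV}/M)$. Neglecting running, the normal ordering with $m_a+m_b\simeq0.059$~eV requires $|\mathbf h|=|\mathbf h'|\simeq0.7$ at $M=10^{12}$~GeV.

\section{Dark Matter candidate}
\label{dm}

The $Z_2$ must also be preserved by the vacuum. Let $\rho^2=|\phi_+|^2+|\phi_-|^2+|\eta|^2+|\xi|^2+|\chi|^2$, with $|\xi|^2=\xi^{a*}\xi^a$, and complete the benchmark by
\begin{equation}
V_4=\tfrac52|H|^2\rho^2+\tfrac45\rho^4 .
\end{equation}
The inert mass terms in Eq.~(\ref{V}) are at least $M^2\rho^2$. The cubic terms are bounded in modulus by
\[
4M|H||\eta|\,(|\phi_+|+|\phi_-|)\le2\sqrt2\,M|H|\rho^2 .
\]
Since $\sum_a|\phi_-^\dagger\tau^a\phi_+|^2\le2|\phi_+|^2|\phi_-|^2$ and $\lambda_{1,2}\le3$, the $\lambda_{1,2}$ terms are bounded by
\[
12\,|\phi_+||\phi_-||\xi|\sqrt{|\eta|^2+|\chi|^2}\le\tfrac34\rho^4 .
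\]
Hence
\begin{equation}
V-V_{\rm SM}(H)\ge\left(M^2-2\sqrt2M|H|+\tfrac52|H|^2\right)\rho^2+\tfrac1{20}\rho^4\ge\tfrac15M^2\rho^2 .
\end{equation}
For every $H$, the tree-level potential is minimized only at $\rho=0$. The lightest odd particle is then stable. Lowering $m_\eta^2$ slightly makes it the neutral scalar ${\rm Re}\,\eta$ at tree level, without affecting this conclusion.

The new fermions do not mix with the SM ones. New flavor-changing operators therefore arise only in loops and decouple as $1/M^2$, while the Yukawa couplings stay fixed. They are negligible at $M=10^{12}$~GeV. A stable particle of that mass cannot be a standard thermal relic \cite{GK}, so it must be produced nonthermally. We do not compute its abundance.

\section{Conclusions}
\label{concl}

A $U(1)$ flavor symmetry broken only by masses of unit-charge inert scalars counts loops in the way that a Froggatt--Nielsen symmetry counts flavon insertions. The bound (\ref{rule}) holds to all orders and can be attained for every charge assignment. In the explicit model the charged fermions fall into four loop orders that follow the observed spectrum, and the third quark family mixes with the others at order $\hbar$. The model needs no cutoff-suppressed operators, flavon VEVs or small soft terms.

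The loop orders are exact statements in perturbation theory, while the numerical fit is at leading order. The largest benchmark couplings lie between two and three. Higher-order corrections may therefore shift the fitted values appreciably, and we do not claim perturbativity far above $M$. The model does not explain the charge assignment itself or the smallness of the electroweak scale.

\appendix

\section{The selection rule and its converse}
\label{A}

\emph{Proof of Eq.~(\ref{rule}).} Work in the electroweak symmetric phase and include the soft terms exactly in the propagators. Collect the scalar components with $X=+1$ in a vector $\Phi$. By (b) and (c), all vertices and propagators conserve $X$, except $\langle\Phi\Phi^T\rangle$ and its conjugate. We call these lines anomalous.

Take a connected graph with $\ell$ loops, two external fermions whose charges differ by $2n$, and any number of external Higgs legs. Cut all its $A$ anomalous lines. It splits into components $c=0,\dots,C-1$, with $\ell_c$ loops and $e_c$ cut ends. No fermion line is cut, so both external fermions lie in one component, say $c=0$.

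Each component conserves $X$, and each cut end carries charge $\pm1$. Thus $e_0\ge2|n|$. For $c\ne0$, the number $e_c$ is even, and it is nonzero because the graph was connected. Using $\ell=\sum_c\ell_c+A-C+1$ and $2A=\sum_ce_c$, we obtain
\begin{equation}
\ell=\sum_c\ell_c+\frac{e_0}2+\sum_{c\ne0}\frac{e_c-2}2\ \ge\ |n| .
\label{euler}
\end{equation}
The bare Lagrangian also obeys (a)--(c), so renormalization preserves the bound. The bound applies to fermion kinetic terms as well as to Yukawa vertices. By the triangle inequality it survives canonical normalization. This proves Eq.~(\ref{rule}).

\emph{Graphs that saturate the bound.} Suppose $\ell=|n|$, with at most one external Higgs leg. By Eq.~(\ref{euler}), every component is a tree, component $0$ has exactly $2|n|$ ends of equal sign, and every other component has two ends of opposite sign. There are no two-point vertices, so such a component must contain the Higgs leg and is unique. Its two anomalous lines would then end on component $0$ with opposite signs, which is impossible.

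The graph is therefore a single tree with $2|n|$ unit-charge legs of equal sign, joined in pairs. A boson line leading away from the fermion line carries a charge equal, up to this common sign, to the number of cut ends beyond it. It follows that $X$ is monotonic along the fermion line, and that there are no internal Higgs or gauge lines. Canonical normalization contributes at order $\hbar^{|n|}$ only if the triangle inequality is saturated. Those contributions also correspond to monotonic paths.

\emph{Converse.} Fix any even charges and let $K=\max|n_{ij}|$. For $k=1,\dots,K$, introduce doublets $\phi_\pm^{(k)}$ with $X=\pm1$ and a complex scalar $\Sigma_k$ with zero hypercharge and $X=2k-1$. Take $\Sigma_k$ to be a singlet for odd $k$ and a triplet for even $k$. The only bilinears with $X=2$ are $\Sigma_1^2$ and $\phi_-^{(k)\dagger}\phi_+^{(k')}$, so (c) holds.

It suffices to exhibit one family of parameter values. Give all the inert doublets the mass $m$, and keep the following mixing terms in $-V$, with $0<B<m^2$ and $\mu,\lambda>0$:
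\begin{align}
&B\sum_k\phi_-^{(k)\dagger}\phi_+^{(k)}+\mu\big(\Sigma_1\phi_+^{(1)\dagger}+\Sigma_1^*\phi_-^{(1)\dagger}\big)H\nonumber\\
&\quad+\lambda\sum_{k<K}\left(\Sigma_{k+1}^*\Sigma_k\right)^a\big(\phi_-^{(k+1)\dagger}\tau^a\phi_+^{(k)}+\phi_-^{(k)\dagger}\tau^a\phi_+^{(k+1)}\big)+\text{h.c.}
\end{align}
Quartic terms like those of Sect.~\ref{dm} stabilize the inert vacuum and do not enter the saturating graphs.

For each entry with $n=n_{ij}>0$, add a vector-like doublet $\Psi$ with the gauge charges of $f_{iL}$ and $X=X(f_{jR})+1$. Keep only its couplings
\[
g\,\bar f_{iL}\Sigma_n\Psi_R+x\,\bar\Psi_L\phi_+^{(n)}f_{jR}.
\]
For up-type quarks replace $\phi_+^{(n)}$ by $\tilde\phi_-^{(n)}$. For $n<0$, use $X(\Psi)=X(f_{jR})-1$ and $\Sigma_{|n|}^*$, and exchange $\phi_+^{(|n|)}$ with $\phi_-^{(|n|)}$.

On the path $f_{iL}\to\Psi\to f_{jR}$, the scalar tree is the chain $\Sigma_{|n|}\to\dots\to\Sigma_1\to H$. Each doublet label $k\le|n|$ occurs exactly twice, so the pairing is unique and gives a chain of bubbles at zero momentum. Its Pauli matrices occur in adjacent pairs $\tau^a\tau^a=3$. In the notation of Appendix~\ref{B}, it contributes $\pm gx\int SF$ for $|n|=1$, and otherwise
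\begin{equation}
\pm\,gx\;3^{\lfloor|n|/2\rfloor}\lambda^{|n|-1}\Big(\int F\Big)\Big(\int SD_{\Sigma_{|n|}}G\Big)\prod_{k=2}^{|n|-1}\int D_{\Sigma_k}G .
\end{equation}
Here $G(p)=B/[(p^2+m^2)^2-B^2]$ and $F=\mu\,GD_{\Sigma_1}$. All the integrals converge and are positive.

Any other monotonic path consists of passages through mediators $\Psi$ and at most one tree-level Yukawa vertex. Each of these steps exchanges a SM doublet and a SM singlet, so their number is odd. Such a path therefore has at least two passages, each belonging to an entry of smaller $|n|$. The leading coefficient of $Y_{ij}$ is thus a nonzero multiple of $gx$, plus terms fixed by the entries of smaller $|n|$. The entries with $n=0$ are free tree-level couplings. By induction on $|n|$, all leading coefficients can be prescribed.

\section{Analytical expressions for the loop functions}
\label{B}

We use Euclidean momenta and write $\int=\int_k=\int d^4k/(2\pi)^4$ and $(f*g)(k)=\int_pf(p)g(k-p)$. An unmixed scalar $\sigma$ has the propagator $D_\sigma=1/(k^2+m_\sigma^2)$. Chirality selects the mass term of the fermion propagator, $S=M_\Psi/(k^2+M_\Psi^2)$.

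To first order in a constant $H$, the anomalous contractions are $\langle\phi_\pm\phi_\mp^\dagger\rangle=G_\pm$, $\langle\phi_+\eta\rangle=F_+H$, $\langle\phi_-\eta^*\rangle=F_-H$ and $\langle\eta\eta\rangle=B_\eta^*/\Delta_\eta$. Equation~(\ref{V}) gives
\begin{gather}
\Delta_\phi=(k^2+m_+^2)(k^2+m_-^2)-|B_\phi|^2,\qquad\Delta_\eta=(k^2+m_\eta^2)^2-|B_\eta|^2,\qquad G_+=G_-^*=\frac{B_\phi^*}{\Delta_\phi},\nonumber\\
F_+=\frac{\mu_+B_\eta^*(k^2+m_-^2)+\mu_-B_\phi^*(k^2+m_\eta^2)}{\Delta_\phi\Delta_\eta},\qquad
F_-=\frac{\mu_-B_\eta(k^2+m_+^2)+\mu_+B_\phi(k^2+m_\eta^2)}{\Delta_\phi\Delta_\eta}.
\end{gather}

In a saturating graph, a quartic vertex splits a charge into three odd charges of the same sign. The possibilities are $3=1+1+1$ and $5=3+1+1$. The fields with $X=1$ are $\eta$, $\phi_+$ and $\phi_-^\dagger$, so gauge invariance leaves only the vertices $\lambda_1$ and $\lambda_2$. The cubic Higgs vertex lies on a unit-charge line and is included in $F_\pm$. The graphs with scalar legs of positive charge are then as follows.

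At one loop, the fermion line emits $\eta$ and $\phi_+$, which are joined by $F_+$.

At two loops, it emits $\xi$ and $\phi_+$, and $\xi$ ends on the vertex $\lambda_1$. Of the two pairings, one contains ${\rm tr}\,\tau^a=0$. In the other, $\eta$ is joined to the $\phi_+$ of the same vertex, with the factor $\tau^a\tau^a=3$.

At three loops, it emits $\chi$ and $\phi_+$, and the tree contains both quartic vertices. Three $\phi_+$ legs must be paired with $\eta$ and two $\phi_-^\dagger$ legs. Three of the six pairings contain ${\rm tr}\,\tau^a=0$. In the others, $\eta$ is joined to the $\phi_+$ of the vertex $\lambda_1$, of the vertex $\lambda_2$, or of the fermion line. Their isospin factors are $3$, $3$ and ${\rm tr}\,\tau^a\tau^a=6$.

We absorb a common factor $-1$ in the right-handed fields and obtain
\begin{align}
I_1^+&=\int SF_+,\qquad\qquad I_2^+=3\lambda_1\Big(\int F_+\Big)\int SD_\xi G_+,\nonumber\\
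I_3^+&=\lambda_1\lambda_2\Big[3\Big(\int F_+\Big)\Big(\int D_\xi G_+\Big)\int SD_\chi G_+\nonumber\\
&\qquad\qquad+3\int SD_\chi G_+\,(F_+*D_\xi*G_+)+6\int SD_\chi F_+\,(G_+*D_\xi*G_+)\Big].
\label{I}
\end{align}
The functions $I_n^-$ follow from $F_+\to F_-$, $G_+\to G_-$ and $\lambda_{1,2}\to\lambda_{1,2}^*$. The up-type graphs contain the conjugates of the scalar legs above and give $(I_n^+)^*$. Every loop contains an anomalous line, with $G=O(k^{-4})$ or $F=O(k^{-6})$, and all integrals and subintegrals converge by power counting.

For the benchmark (\ref{bench}), set $M=1$, $t=k^2$ and $r=16$. Then
\begin{equation}
S=D_\xi=D_\chi\equiv D=\frac1{t+1},\qquad G=\frac12\Big[\frac1{t+1}-\frac1{t+r}\Big],\qquad F=\frac1{(t+1)^2}-\frac1{(t+r)^2}.
\end{equation}
Write $[f]=16\pi^2\int_kf=\int_0^\infty t\,f\,dt$. Elementary integration gives
\begin{align}
[F]&=\ln r=2.7726,&[DF]&=\frac12-\frac{r-1-\ln r}{(r-1)^2}=0.4457,\nonumber\\
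[DG]&=\frac{r\ln r-r+1}{2(r-1)}=0.9787,&[D^2F]&=\frac16-\frac{(r+1)\ln r-2(r-1)}{(r-1)^3}=0.1616,\nonumber\\
[D^2G]&=\frac14-\frac{r\ln r-r+1}{2(r-1)^2}=0.1848,&4[tG^2]&=r+1-\frac{2r\ln r}{r-1}=11.085 .
\end{align}
Thus $I_1=0.4457/(16\pi^2)$ and $I_2=1.537\,\lambda_1/(16\pi^2)^2$.

All three terms of $I_3$ are positive. In units of $\lambda_1\lambda_2/(16\pi^2)^3$, the first equals $3[F][DG][D^2G]=1.504$. The position-space propagators satisfy $\hat G\ge0$ and $0\le\hat D(x)\le1/(4\pi^2x^2)$. Hence $(D*G)(k)\le(D*G)(0)=\int DG$, and the second term does not exceed the first.

For the third term we use Hardy's inequality in four dimensions, $\int d^4x\,f^2/x^2\le\int d^4x\,|\nabla f|^2$:
\begin{equation}
(G*D*G)(k)\le\int d^4x\,\hat D\hat G^2\le\frac1{4\pi^2}\int_pp^2G^2=\frac{11.085}{(16\pi^2)^2}.
\end{equation}
That term is therefore at most $6\times0.1616\times11.085<10.75$. Altogether
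\begin{equation}
1.50<(16\pi^2)^3\,\frac{I_3}{\lambda_1\lambda_2}<13.76,
\end{equation}
which gives Eq.~(\ref{Ivals}).

For the neutrino mass, write $\phi_\pm=(\phi_1\pm\phi_2)/\sqrt2$ and $\eta=(\eta_1+i\eta_2)/\sqrt2$. Fields with index $1$ have unit mass, and those with index $2$ have squared mass $r$. The cubic term is $-2(\eta_1\phi_1^\dagger+i\eta_2\phi_2^\dagger)H+\text{h.c.}$ Two insertions give $P=2(t+1)^{-3}+2(t+r)^{-3}$. Hence $[DP]=0.336$, which yields the value of $|m_0|$ in Sect.~\ref{leptons}.

\end{document}
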